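# A short proof of prime factorization for free convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chistyakov and Götze proved that every non-degenerate probability measure is a finite or countable free convolution of indecomposable measures. We give one short proof covering additive convolution on the line and multiplicative convolution on the half-line and the circle. A measure with no indecomposable factor has square roots, by the parallelogram law, so its linearizing transform continues holomorphically. On the other hand, any non-degenerate such measure has a factor whose transform has a pole.

## 1. The theorem and what is new

Let $M$ be one of three commutative semigroups of probability measures:

- **(R)** measures on $\mathbb R$, with $\boxplus$;
- **(P)** measures on $[0,\infty)$ other than $\delta_0$, with $\boxtimes$;
- **(T)** measures on the unit circle with nonzero mean, with $\boxtimes$.

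We write the operation as a product $\mu\nu$ and keep $\circ$ for composition of maps. The Dirac masses form a group. A non-Dirac measure $\mu$ is *indecomposable* if $\mu=\nu\rho$ forces $\nu$ or $\rho$ to be Dirac. Let $I_0$ be the set of measures with no indecomposable factor. Every factor of a member of $I_0$ is in $I_0$.

**Theorem (Chistyakov–Götze).** *In each of the three semigroups:*

*(a) $I_0$ consists exactly of the Dirac masses.*

*(b) Every non-Dirac measure is either a finite product of indecomposable measures, or the weak limit of $p_1p_2\cdots p_n$ for an infinite sequence of indecomposable measures $p_j$.*

There are no assumptions on moments or supports. The statement contains the classification, the factorization and the description of $I_0$ in [CG, Theorems 2.11–2.13].

**Previous proofs.** Chistyakov and Götze first prove a limit theorem for triangular arrays and deduce that members of $I_0$ are infinitely divisible. They then use the three free Lévy–Khintchine formulas to construct factors that are not infinitely divisible. This takes five separate constructions, based on winding numbers, and a local analysis of the Lévy measure [CG, Section 7]. The semicircle and free Poisson laws had been treated in [BV95] and [BG].

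Williams [W] gave another proof of the factorization, with an infinitely divisible remainder. He treats the three semigroups separately and also relies on limit theorems for arrays, such as [BP]. He discusses the triviality of $I_0$ only briefly. I know of no other proof.

**What is new** is the proof, in three respects.

1. One construction (Lemma 7) replaces the five constructions and the analysis of Lévy measures. Its only estimate is Harnack's inequality.
2. A choice of signs in Hilbert space (Lemma 4) replaces the limit theorems. No result about infinitely divisible laws is used.
3. The three semigroups are treated by the same argument.

The only inputs from free probability are the basic facts (F1) and (F2) below. We also need subordination, and include its known short proof in Section 7.

Several ideas are borrowed. The size functional and the common domain for factors in Section 3 are from [CG], and compactness of the set of factors appears in [CG] and [W]. Lemma 3 is Khintchine's greedy argument (see [LO]). Sign balancing is a standard device; compare the abstract theory of infinite divisibility in [RS]. Splitting a transform by opposite perturbations goes back to [BV95] and is used in [CG].

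## 2. Common notation

Put
$$G_\mu(z)=\int\frac{d\mu(t)}{z-t},\qquad \eta_\mu(z)=1-\Big(\int\frac{d\mu(t)}{1-zt}\Big)^{-1}.$$
In each case we use a domain $X$, a transform $f_\mu:X\to X$, a height $y$, and a shift $z\oplus c$ by complex numbers $c$.

| Case | $X$ | $f_\mu(z)$ | $y(z)$ | $z\oplus c$ |
|---|---|---|---|---|
| (R) | $\operatorname{Im}z>0$ | $1/G_\mu(z)$ | $\operatorname{Im}z$ | $z+c$ |
| (P) | $0<\operatorname{Im}z<\pi$ | $\log\eta_\mu(e^z)$ | $\operatorname{Im}z$ | $z+c$ |
| (T) | unit disc $\mathbb D$ | $\eta_\mu(z)$ | $-\log\lvert z\rvert$ | $ze^{ic}$ |

Thus $X$ is convex and conformally a disc, and $y(z\oplus c)=y(z)+\operatorname{Im}c$.

Let $\mathcal G$ be the set of holomorphic maps $f:X\to X$ with $y\circ f\ge y$. In case (P), such a map extends by reflection across the top edge $\mathbb R+i\pi$, which it maps into itself with $f'>0$. Let $\mathcal F$ consist of those $f\in\mathcal G$ that satisfy the following normalization:

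- (R) $f(it)/(it)\to1$ as $t\to+\infty$;
- (P) $\operatorname{Re}f(s+i\pi)\to-\infty$ as $s\to-\infty$;
- (T) $f'(0)\ne0$.

For $a,b\in\mathcal G$ we have
$$a\circ b\in\mathcal F\iff a,b\in\mathcal F.\tag{1}$$
Indeed, in case (R) the nontangential limit of $f(z)/z$ at infinity is at least $1$ for $f\in\mathcal G$, and it multiplies under composition. In case (P), a composite of two increasing functions on $\mathbb R$ is unbounded below exactly when both are. Case (T) is the chain rule.

**(F1)** ([BV93, §5], [BB05, §§2–3].) *The map $\mu\mapsto f_\mu$ is a bijection from $M$ onto $\mathcal F$.*

Dirac masses correspond to the maps $z\oplus c$ with $c$ real. If $f_{\mu_n}\to f_\mu$ locally uniformly, then the Cauchy transforms converge (the moments, in case (T)), so $\mu_n\to\mu$ weakly.

Each $f\in\mathcal F$ has a *principal inverse*: a holomorphic map $g:U\to X$ with $f\circ g=\mathrm{id}$, where $U$ and $g$ have the following form.

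- (R) $U=\{s+it: |s|<t,\ t>R\}$ with $R>0$, and $g(w)/w\to1$ at infinity [BV93, §5].
- (P) $U=\{s+it: s<-R,\ \pi-d(s)<t<\pi\}$ with $d$ continuous and $0<d<\pi$. Here $g$ continues holomorphically across the top edge of $U$, where it inverts the increasing map $f|_{\mathbb R+i\pi}$.
- (T) $U\subset\mathbb D$ is a disc about $0$, and $g(0)=0$.

Call these sets $U$ *end regions*. Any two principal inverses of $f$ agree on some end region. Write $g_\mu$ for the principal inverse of $f_\mu$, and define a holomorphic function $\Phi_\mu$ on $U$ by
$$w=g_\mu(w)\oplus\Phi_\mu(w).\tag{2}$$
In case (T) it is determined modulo $2\pi$. In the usual notation, $\Phi_\mu(w)$ is $-\varphi_\mu(w)$, $-\log\Sigma_\mu(e^w)$ and $i\log\Sigma_\mu(w)$, respectively. It determines $\mu$, by the identity theorem. The standard analytic description of free convolution reads:

**(F2)** ([V86], [V87], [BV93].) *On some end region, $\Phi_{\mu\nu}=\Phi_\mu+\Phi_\nu$ (modulo $2\pi$ in case (T)).*

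Set $u_\mu=\operatorname{Im}\Phi_\mu$. This harmonic function is nonnegative, because $f_\mu$ does not decrease height. The real constants are the transforms $\Phi$ of the Dirac masses. Hence **$u_\mu$ determines $\mu$ up to a Dirac factor**.

**Lemma 1 (subordination).** *For $\alpha,\beta\in M$ there are $\omega,\tilde\omega\in\mathcal F$ with $f_{\alpha\beta}=f_\alpha\circ\omega=f_\beta\circ\tilde\omega$ and*
$$\omega+\tilde\omega=z+f_{\alpha\beta}\quad\text{in (R), (P)},\qquad \omega\tilde\omega=zf_{\alpha\beta}\quad\text{in (T)}.$$
*If $\alpha=\beta$, then $\omega=\tilde\omega$.*

This is due to Voiculescu [V93] and Biane [B]. The proof is in Section 7.

## 3. The factors of a fixed measure

Fix $\mu\in M$ and an end region $U$ on which $g_\mu$ is defined. Fix a disc $\Delta$ with centre $w_0$ whose concentric double lies in $U$. In case (T), take $w_0=0$.

If $\nu$ is a factor of $\mu$, then $f_\mu=f_\nu\circ\omega$ with $\omega\in\mathcal F$. So
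$$g_\nu=\omega\circ g_\mu\tag{3}$$
is a principal inverse of $f_\nu$ on the *same* region $U$. Thus $\Phi_\nu$ and $u_\nu\ge0$ are defined on $U$ for all factors $\nu$. By the identity theorem, an additive relation among them holds on all of $U$ once it holds on an open subset.

Define the *size* of a factor by $|\nu|=u_\nu(w_0)$. Size is additive, and Harnack's inequality gives
$$0\le u_\nu\le3|\nu|\quad\text{on }\Delta.\tag{4}$$
So $|\nu|=0$ exactly when $\nu$ is Dirac. In particular, all factors of a Dirac mass are Dirac.

Call a factor $\nu$ *centred* if $\operatorname{Re}\Phi_\nu(w_0)=0$ (for a suitable branch, in case (T)). Each factor becomes centred after multiplication by a unique Dirac mass. Let $\|\cdot\|$ be the norm of $L^2(\Delta)$ for normalized area measure.

**Lemma 2.** *The set $K=\{u_\nu:\nu\text{ is a factor of }\mu\}$ is compact in $L^2(\Delta)$. If $\nu_n,\nu$ are centred factors and $\|u_{\nu_n}-u_\nu\|\to0$, then $f_{\nu_n}\to f_\nu$ locally uniformly.*

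*Proof.* Let $\nu_n$ be any centred factors, and write $f_\mu=f_{\nu_n}\circ\omega_n$. By (2) and (3),
$$\omega_n(g_\mu(w_0))=w_0\oplus(-i|\nu_n|).$$
Since $0\le|\nu_n|\le|\mu|$, these points lie in a compact subset of $X$, and $f_{\nu_n}$ sends them to $w_0$. By Montel's theorem, along a subsequence $\omega_n\to\omega$ and $f_{\nu_n}\to a$ locally uniformly, with $\omega,a\in\mathcal G$.

Now $a\circ\omega=f_\mu$. By (1) and (F1), $\omega\in\mathcal F$ and $a=f_\sigma$ for some $\sigma\in M$. On $U$ we have $g_{\nu_n}\to\omega\circ g_\mu=g_\sigma$, so $u_{\nu_n}\to u_\sigma$ locally uniformly.

The same argument, applied to the centred cofactors, gives $\rho\in M$ with $u_\sigma+u_\rho=u_\mu$. So $\sigma$ is a factor of $\mu$, and $K$ is compact. Moreover $\sigma$ is centred, since $g_{\nu_n}\to g_\sigma$. Under the hypothesis of the second assertion, every such subsequential limit $\sigma$ therefore equals $\nu$. ∎

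**Lemma 3.** *Let $S$ be a set of non-Dirac factors of $\mu$. There are a sequence $p_j\in S$ (empty, finite or infinite) and a factor $\rho$ of $\mu$ such that each $p_1\cdots p_n$ divides $\mu$, no member of $S$ divides $\rho$, and*
$$u_\mu=u_\rho+\sum_j u_{p_j}\quad\text{uniformly on }\Delta.$$

*Proof.* Put $\rho_0=\mu$. If $\rho_{n-1}$ has factors in $S$, choose one, $p_n$, whose size is at least half the supremum of their sizes, and write $\rho_{n-1}=p_n\rho_n$. If this process stops, we are done.

Otherwise $\sum|p_j|\le|\mu|$, so the series converges uniformly by (4). Since $K$ is closed, $u_{\rho_n}\to u_\rho$ for some factor $\rho$, and
$$u_{\rho_n}-u_\rho=\lim_{m\to\infty}u_{p_{n+1}\cdots p_m}\in K.$$
Hence $\rho$ divides every $\rho_n$. A factor $p\in S$ of $\rho$ would satisfy $0<|p|\le2|p_n|$ for all $n$. This is impossible, as $|p_n|\to0$. ∎

## 4. Members of $I_0$ have no poles

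**Lemma 4.** *Every $\mu\in I_0$ is the square of a member of $I_0$.*

*Proof.* Each non-Dirac factor of $\mu$ splits into two non-Dirac factors, one of at most half its size. So it has non-Dirac factors of arbitrarily small size.

Fix $\varepsilon>0$ and apply Lemma 3 to the factors with $0<|\nu|<\varepsilon$. The remainder $\rho$ must be Dirac. Thus $u_\mu=\sum u_{p_j}$ with all $|p_j|<\varepsilon$.

By the parallelogram law, any two vectors satisfy $\|v\pm v'\|^2\le\|v\|^2+\|v'\|^2$ for at least one sign. Choosing signs $s_j=\pm1$ successively in this way, and using (4), we get
$$\Big\|\sum_j s_ju_{p_j}\Big\|^2\le\sum_j\|u_{p_j}\|^2\le9\sum_j|p_j|^2\le9\varepsilon|\mu|.$$
The function $v=\sum_{s_j=1}u_{p_j}$ lies in $K$, and the left side equals $\|2v-u_\mu\|^2$. Letting $\varepsilon\to0$ shows that $u_\mu/2\in K$. So $\mu$ is a square up to a Dirac mass, and every Dirac mass is a square. The square root divides $\mu$, so it lies in $I_0$. ∎

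**Lemma 5.** *If $\mu\in I_0$, then $\Phi_\mu$ extends holomorphically to $X$, with $\operatorname{Im}\Phi_\mu\ge0$.*

*Proof.* We may assume $\mu$ is centred. Repeated use of Lemma 4 gives centred factors $\nu_n$ with $\Phi_{\nu_n}=2^{-n}\Phi_\mu$ on $U$. Then $g_{\nu_n}\to\mathrm{id}$ uniformly on $\Delta$. By Lemma 2, $f_{\nu_n}\to\mathrm{id}$ locally uniformly on $X$.

Take convex open sets with $\Delta\subset V\Subset W\Subset X$. For large $n$:

- $f_{\nu_n}$ is injective on $W$, since $\operatorname{Re}f_{\nu_n}'>0$ there;
- $f_{\nu_n}(W)\supset V$, by Rouché's theorem;
- $g_{\nu_n}(\Delta)\subset W$.

So the inverse of $f_{\nu_n}|_W$ continues $g_{\nu_n}$ from $\Delta$ to $V$. By (2), $\Phi_\mu=2^n\Phi_{\nu_n}$ continues to $V$ with nonnegative imaginary part. Let $V$ increase to $X$. ∎

## 5. Inserting a pole

In this section, suppose that $\nu\in I_0$ is **not** Dirac. Write $f=f_\nu$, and let $\Phi$ be the extension of $\Phi_\nu$ to $X$. By the minimum principle, $\operatorname{Im}\Phi>0$. By (2) and the identity theorem,
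$$f(z)=z\oplus\Phi(f(z)),\qquad z\in X.\tag{5}$$

**Lemma 6.** *The range of $f$ omits a disc contained in $X$.*

*Proof.* The map $H(w)=w\oplus(-\Phi(w))$ is holomorphic on $X$, and $H\circ f=\mathrm{id}$. If $H(w)\notin\overline X$ for some $w$, then $f$ omits a neighbourhood of $w$.

Otherwise $H(X)\subset X$, by the open mapping theorem. The identity $f\circ H=\mathrm{id}$ extends from $f(X)$ to $X$, so $f$ is an automorphism of $X$. In cases (R) and (T), an automorphism in $\mathcal F$ is a real translation or a rotation. So $\nu$ is Dirac, a contradiction.

In case (P), $\eta_\nu$ is a Möbius map fixing $0$. Hence $e^{\Phi(w)}=e^w/\eta_\nu^{-1}(e^w)$ is a polynomial in $e^w$ of degree at most one. Write $\nu=\sigma^2$ with $\sigma\in I_0$. By Lemma 1, $f_\sigma$ is onto, so the same reasoning applies to $\sigma$. Since $e^\Phi=(e^{\Phi_\sigma})^2$, both polynomials are constant. Thus $\eta_\nu(z)=cz$, and again $\nu$ is Dirac. ∎

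**Lemma 7.** *There is a factorization $\nu^3=\mu_+\mu_-$ such that $\Phi_{\mu_+}$ and $\Phi_{\mu_-}$ continue meromorphically to $X$, each with a pole.*

*Proof.* By Lemma 6, there are a conformal bijection $\chi:X\to\mathbb D$ and $r>0$ such that $|\chi|\ge r$ on $f(X)$. Let $w_*=\chi^{-1}(0)$ and
$$\psi=\chi+\frac1\chi.$$
This function has a pole at $w_*$ and is bounded on $f(X)$. On $f(X)$ we have
$$|\operatorname{Im}\psi|\le\frac{1-|\chi|^2}{|\chi|}\le\frac2r(1-|\chi|),\qquad \operatorname{Im}\Phi\ge\frac{\operatorname{Im}\Phi(w_*)}2(1-|\chi|),$$
the second by Harnack's inequality. Put $\varepsilon=r\operatorname{Im}\Phi(w_*)/8$ and $\Psi_\pm=\frac12\Phi\pm\varepsilon\psi$. Then
$$0\le\operatorname{Im}\Psi_\pm\le\operatorname{Im}\Phi\quad\text{on }f(X).\tag{6}$$

Consider the maps
$$a_\pm(z)=z\oplus\Psi_\pm(f(z)).$$
By (5) and (6), $y(z)\le y(a_\pm(z))\le y(f(z))$, so $a_\pm\in\mathcal G$. In cases (R) and (P), $a_\pm$ differs from $(z+f)/2$ by a bounded function. In case (T), $a_\pm(z)/z$ is an exponential. So $a_\pm\in\mathcal F$ in every case, and $a_\pm=f_{\rho_\pm}$ for some $\rho_\pm\in M$.

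Apply Lemma 1 with $\alpha=\beta=\rho_\pm$. It gives $\omega_\pm\in\mathcal F$ with $2\omega_\pm=z+a_\pm\circ\omega_\pm$, or $\omega_\pm^2=z\cdot(a_\pm\circ\omega_\pm)$ in case (T). In all cases this says
$$\omega_\pm(z)=z\oplus\Psi_\pm\big(f(\omega_\pm(z))\big).$$

By (1) and (F1), we can define $\mu_\pm\in M$ by $f_{\mu_\pm}=f\circ\omega_\pm$. Evaluating (5) at $\omega_\pm(z)$ gives
$$f_{\mu_\pm}(z)=z\oplus(\Phi+\Psi_\pm)\big(f_{\mu_\pm}(z)\big).$$
Put $z=g_{\mu_\pm}(w)$ and compare with (2):
$$\Phi_{\mu_\pm}=\tfrac32\Phi\pm\varepsilon\psi.$$
Both functions have a pole at $w_*$. Their sum is $3\Phi$, so $\mu_+\mu_-=\nu^3$ by (F2). ∎

## 6. Proof of the theorem

**(a)** Dirac masses lie in $I_0$, since all their factors are Dirac. Suppose that $\mu\in I_0$ is not Dirac. By Lemma 4, used twice, $\mu=\nu^4$ with $\nu\in I_0$ not Dirac. The measure $\mu_+$ of Lemma 7 divides $\nu^3$, hence $\mu$, so $\mu_+\in I_0$. But the continuation of $\Phi_{\mu_+}$ has a pole in $X$, contradicting Lemma 5.

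**(b)** Multiplication by a Dirac mass is a translation, dilation or rotation. It preserves indecomposability and weak convergence, so we may assume that $\mu$ is centred.

Apply Lemma 3 to the set of centred indecomposable factors of $\mu$. The remainder $\rho$ lies in $I_0$, so it is Dirac by (a). Hence $u_\mu=\sum u_{p_j}$. The products $p_1\cdots p_n$ are centred factors of $\mu$. If the sequence is finite, its product is therefore $\mu$. If it is infinite, Lemma 2 gives $f_{p_1\cdots p_n}\to f_\mu$, so $p_1\cdots p_n\to\mu$ weakly. ∎

## 7. Proof of Lemma 1

This is a version of the fixed-point argument of Belinschi and Bercovici [BB07]. It uses nothing from Sections 3–6.

Put $a=f_\alpha$, $b=f_\beta$ and $f=f_{\alpha\beta}$. Take an end region $U$ on which (F2) holds. On the open set $V=g_{\alpha\beta}(U)$, define $\omega=g_\alpha\circ f$ and $\tilde\omega=g_\beta\circ f$. By (F2), all the identities of the lemma hold on $V$. We must continue these maps to $X$.

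In cases (R) and (P), put
$$A=a-\mathrm{id},\qquad B=b-\mathrm{id},\qquad T(z,w)=z+B(z+A(w)).$$
In case (T), put $A(w)=a(w)/w$, $B(w)=b(w)/w$ and $T(z,w)=zB(zA(w))$.

Then $T$ maps $X\times X$ into $X$. In cases (R) and (T), this is immediate from $a,b\in\mathcal G$. In case (P), reflection defines $B$ on $0<\operatorname{Im}\zeta<2\pi$, with $\operatorname{Im}B(\zeta)=\theta\,(\pi-\operatorname{Im}\zeta)$ for some $\theta=\theta(\zeta)\in[0,1)$. Since $0\le\operatorname{Im}A(w)<\pi$,
$$\operatorname{Im}T(z,w)=(1-\theta)\operatorname{Im}z+\theta\,(\pi-\operatorname{Im}A(w))\in(0,\pi).$$

For $z\in V$, the identities give $T(z,\omega(z))=\omega(z)$. By the Schwarz lemma, $\lambda=\partial_wT(z,\omega(z))$ satisfies $|\lambda|\le1$. Differentiating the fixed-point equation gives
$$(1-\lambda)\,\omega'(z)=b'(\tilde\omega(z)),$$
which is nonzero because $b\circ g_\beta=\mathrm{id}$. So $\lambda\ne1$, and $|(1+\lambda)/2|<1$.

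Since $X$ is convex, $w\mapsto\frac12(w+T(z,w))$ is a self-map of $X$. For $z\in V$ it has the attracting fixed point $\omega(z)$, to which all its orbits converge by the Schwarz lemma. Iterate it from one fixed starting point. As functions of $z$, the iterates are holomorphic self-maps of $X$ that converge to $\omega$ on $V$. Identifying $X$ with a disc, Vitali's theorem and the maximum principle show that they converge everywhere to a holomorphic self-map of $X$.

This continues $\omega$, and $\tilde\omega$ is continued in the same way. The identities persist by analytic continuation. They give $\omega=z+B(\tilde\omega)$, or $\omega=zB(\tilde\omega)$ in case (T), so $\omega\in\mathcal G$. Since $a\circ\omega=f$, (1) gives $\omega\in\mathcal F$. The same holds for $\tilde\omega$. ∎

## 8. Complement: indecomposable measures are dense

The proof of the theorem is complete. We add a short proof of the accompanying density result [CG, Theorem 2.14 and Corollary 2.15]. See [BW] for further criteria of indecomposability.

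**Proposition.** *Every non-Dirac $\mu\in M$ with finite support is indecomposable. Hence the indecomposable measures are weakly dense in $M$.*

*Proof.* Let $\mu=\alpha\beta$ and use the notation of Section 7. In case (P), undo the logarithm, so that all maps act on the upper half-plane, $f=\eta_\mu$, and $\omega\tilde\omega=zf$.

The map $f$ is a proper rational self-map of a half-plane or disc, of some degree $n$. Since $f=a\circ\omega=b\circ\tilde\omega$, all four maps on the right are proper, hence rational, with degrees dividing $n$. Moreover,
$$\deg\omega+\deg\tilde\omega\ge n+1.$$
In case (R), this holds because each of the $n-1$ finite poles of $f$ is a pole of $\omega$ or $\tilde\omega$, and $\infty$ is a pole of both. In the other cases $f(0)=0$ and $f(\infty)\ne0$, so $\omega\tilde\omega=zf$ has degree $n+1$.

We may therefore assume $\deg\omega>n/2$, which forces $\deg a=1$. In cases (R) and (T), $\alpha$ is then Dirac.

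In case (P), $w/a^{-1}(w)=c+dw$ with $c\ne0$, so $\tilde\omega=z(c+df)$. If $d=0$, then $\alpha$ is Dirac. Otherwise $\tilde\omega$ has all $n$ poles of $f$, so $\deg b=1$, and likewise $\omega=z(c'+d'f)$ with $c'\ne0$. Multiplying these formulas gives
$$z=\frac{f}{(c+df)(c'+d'f)}.$$
If $d'\ne0$, the right side has degree $2n$, which is absurd. So $d'=0$ and $\beta$ is Dirac. ∎

## References

[B] P. Biane, Processes with free increments, *Math. Z.* 227 (1998), 143–174.

[BB05] S. T. Belinschi and H. Bercovici, Partially defined semigroups relative to multiplicative free convolution, *Int. Math. Res. Not.* 2005, 65–101.

[BB07] S. T. Belinschi and H. Bercovici, A new approach to subordination results in free probability, *J. Anal. Math.* 101 (2007), 357–365.

[BG] F. Benaych-Georges, Failure of the Raikov theorem for free random variables, *Séminaire de Probabilités XXXVIII* (2005); arXiv:math/0406079.

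[BP] H. Bercovici and V. Pata, A free analogue of Hinčin's characterization of infinite divisibility, *Proc. Amer. Math. Soc.* 128 (2000), 1011–1015.

[BV93] H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, *Indiana Univ. Math. J.* 42 (1993), 733–773.

[BV95] H. Bercovici and D. Voiculescu, Superconvergence to the central limit and failure of the Cramér theorem for free random variables, *Probab. Theory Related Fields* 103 (1995), 215–222.

[BW] H. Bercovici and J.-C. Wang, On freely indecomposable measures, *Indiana Univ. Math. J.* 57 (2008); arXiv:0710.1295.

[CG] G. P. Chistyakov and F. Götze, The arithmetic of distributions in free probability theory, *Cent. Eur. J. Math.* 9 (2011); arXiv:math/0508245. Numbering follows the version of September 2010.

[LO] Yu. V. Linnik and I. V. Ostrovskii, *Decomposition of Random Variables and Vectors*, Amer. Math. Soc., 1977.

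[RS] I. Z. Ruzsa and G. J. Székely, *Algebraic Probability Theory*, Wiley, 1988.

[V86] D. Voiculescu, Addition of certain non-commuting random variables, *J. Funct. Anal.* 66 (1986), 323–346.

[V87] D. Voiculescu, Multiplication of certain non-commuting random variables, *J. Operator Theory* 18 (1987), 223–235.

[V93] D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory, I, *Comm. Math. Phys.* 155 (1993), 71–92.

[W] J. D. Williams, A Khintchine decomposition for free probability, *Ann. Probab.* 40 (2012), 2236–2263; arXiv:1009.4955.
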